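\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Finite covers and stabilization]{On finite covers whose Heegaard
splittings \\ need many stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57M}
\keywords{Heegaard splitting, stable genus, finite cover, Thurston norm}

\begin{abstract}
We show that the Thurston norm of a closed hyperbolic 3-manifold obstructs
isotopies between Heegaard surfaces in its large abelian covers. As a
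consequence, every closed hyperbolic 3-manifold has a finite cover in which the
Stabilization Conjecture fails, even for splittings of minimal genus. For each
$k$ there are covers of arbitrarily large Heegaard genus $g$ containing $k$
Heegaard surfaces of genus $g$, no two of which become isotopic after $g/5$
stabilizations. When $k=2$, one can replace $g/5$ by $(1-\epsilon)g$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Heegaard surface} in a closed, orientable 3-manifold is a surface
that cuts it into two handlebodies. The least genus of such a surface is the
\textit{Heegaard genus} of the manifold. We consider Heegaard surfaces up to
isotopy, and we allow an isotopy to interchange the two handlebodies.

To \textit{stabilize} a Heegaard surface is to add a small unknotted handle to
it. The result is well defined up to isotopy. By the theorem of Reidemeister and
Singer, any two Heegaard surfaces in the same manifold have isotopic
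stabilizations. The least genus at which this happens is their \textit{stable
genus}.

Put $\lambda_2 = 2$, and put $\lambda_k = \sqrt5 - 1$ for $k \geq 3$. Our main
result is this:

\begin{Thm}
\label{mainthm}
Let $Y$ be a closed hyperbolic 3-manifold, let $k \geq 2$ and let
$\epsilon > 0$. There are orientable finite covers of $Y$ of arbitrarily large
Heegaard genus $g$, each with an isometry $\tau$, such that for every Heegaard
surface $\Sigma$ of genus at most $(\lambda_k - \epsilon)g$, the surfaces
\[
\Sigma,\ \tau\Sigma,\ \dots,\ \tau^{k-1}\Sigma
\]
are pairwise non-isotopic. For $k = 2$ the constant is exact: in these covers
some Heegaard surface of genus at most $(2+\epsilon)g$ is isotopic to its image
under $\tau$.
\end{Thm}

The Stabilization Conjecture~\cite[Problem 3.89]{kirby} predicted that two
Heegaard surfaces of genus $g$ have stable genus at most $g+1$. Hass, Thompson
and Thurston~\cite{htt} found a splitting that needs $g$ stabilizations before
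its two sides can be interchanged. This concerns a single surface with its two
orientations. Counterexamples for unoriented surfaces were given by
Bachman~\cite{bachman} and Johnson~\cite{j:lower}, and Takao~\cite{takao}
refined the latter to a pair of genus $g$ surfaces of stable genus $3g/2$.
Johnson also constructed manifolds with arbitrarily many non-isotopic stabilized
splittings of the same genus. In the other direction, Rubinstein and
Scharlemann~\cite{rs} proved a linear upper bound for non-Haken manifolds, and
Johnson~\cite{j:upper} gave the bound $7g/2 - 1$ in general.

The counterexamples just listed live in manifolds built for the purpose, using a
sufficiently complicated gluing map or a long product region. They rest on the
principle that a surface of high distance in the curve complex controls all
surfaces of small genus. Johnson and Thompson~\cite{jt} used the same principle
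to find tunnel number one knots that are not $(1,n)$. Theorem~\ref{mainthm}
shows that the conjecture fails in every commensurability class of closed
hyperbolic 3-manifolds, for instance among arithmetic manifolds.

\begin{Coro}
\label{maincoro}
Let $Y$ be a closed hyperbolic 3-manifold.
\begin{enumerate}
\item For every $k$, some finite cover of $Y$ has $k$ Heegaard surfaces of
minimal genus $g$, any two of which have stable genus greater than $6g/5$.
\item For every $\epsilon > 0$, some finite cover of $Y$ has two Heegaard
surfaces of minimal genus $g$ whose stable genus is greater than
$(2-\epsilon)g$.
\end{enumerate}
In both cases the surfaces are related by isometries, and both $g$ and the
injectivity radius of the cover can be made arbitrarily large.
\end{Coro}

By the upper bounds above, linear growth in $g$ is the most that can occur. We
do not decide whether the stable genus can ever exceed $2g$, and we do not claim
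that $\sqrt5 - 1$ is optimal.

In the proof, the Thurston norm takes the place of distance. A large
$(\Z/N)^k$-cover of a fixed manifold looks from far away like a $k$-dimensional
torus. A Heegaard surface, once made harmonic, colors this torus in two colors,
and the Thurston norm bounds the perimeter of the coloring by the genus of the
surface. A sweep-out by colorings of small perimeter has a well defined
direction, and $\tau$ changes the direction.

The use of harmonic maps to control families of Heegaard surfaces, and the idea
of recording how these surfaces divide volume, are due to Hass, Thompson and
Thurston~\cite{htt}. Isoperimetric lower bounds for the Heegaard genus of finite
covers were developed by Lackenby~\cite{lackenby}.

Section~\ref{normsect} deals with the Thurston norm, Section~\ref{harmsect} with
harmonic surfaces and Section~\ref{colorsect} with colorings of the torus. These
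are combined in Section~\ref{bndsect} to prove Theorem~\ref{mainthm} and
Corollary~\ref{maincoro}.

\section{The Thurston Norm}
\label{normsect}

Let $M$ be a closed, connected, oriented hyperbolic 3-manifold. We write $x$ for
the Thurston norm on $H^1(M;\R)$, which we identify with $H_2(M;\R)$. The genus
of a disconnected surface is the sum of the genera of its components.

We use the following results of Thurston~\cite{thurston}. The unit ball of $x$
is a compact polyhedron. The classes of nowhere vanishing closed 1-forms make up
the open cones over certain top dimensional faces, called the \textit{fibered
cones}. A primitive integral class $\alpha$ in a fibered cone is dual to a
connected fiber of a fibration over the circle. This fiber is unique up to
isotopy and has Euler characteristic $-x(\alpha)$.

Two copies of the fiber cut $M$ into two products. Joining them by a vertical
tube in each product gives the \textit{standard} Heegaard surface of $\alpha$.
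It has genus $x(\alpha) + 3$. Any two vertical arcs in a product are isotopic,
so its isotopy class depends only on $\alpha$.

We also use two results of Gabai~\cite[Corollaries 6.13 and 6.18]{gabai}.
Pulling back to a finite cover multiplies $x$ by the degree, and the Gromov norm
on $H_2(M;\R)$ is $2x$. In particular, if $h : S \to M$ is any map of a closed
oriented surface, then
\begin{equation}
\label{gabaieq}
x(h_*[S]) \leq 2\genus(S).
\end{equation}
We need a version of this for surfaces with boundary. Lengths and areas of maps
are always measured in the target, with multiplicity. The letter $C$ denotes a
constant whose value may change from line to line.

\begin{Lem}
\label{fluxlem}
Let $\omega$ be a closed 2-form on $M$ such that $|\int_\alpha \omega| \leq
x(\alpha)$ for all $\alpha \in H_2(M;\R)$. There is a constant $C$, depending
only on $M$ and $\omega$, such that every Lipschitz map $h : S \to M$ of a
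compact oriented surface satisfies
\[
\Big|\int_S h^*\omega\Big| \leq 2\genus(S) + C\length(h|_{\partial S}).
\]
\end{Lem}

\begin{proof}
Fix a smooth triangulation of $M$ and let $L$ be the length of
$h|_{\partial S}$. A boundary loop whose length $\ell$ is less than the
injectivity radius bounds a disk of area at most $C\ell$. Cap off all such
loops. Any other boundary loop, of length $\ell$, can be divided into at most
$C\ell$ arcs of bounded length. It is therefore homotopic, across an annulus of
area at most $C\ell$, to an edge loop with at most $C\ell$ edges. Add these
annuli to $S$. We have kept the genus and changed the integral by at most $CL$,
and $\partial S$ now consists of at most $CL$ edges.

The integral simplicial 1-boundaries of $M$ form a free abelian group of finite
rank, so the boundary map onto this group has a linear section. Thus
$h(\partial S)$ bounds an integral simplicial 2-chain with at most $CL$
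triangles, counted with multiplicity. Take disjoint copies of these triangles,
with orientations reversed. Their edges and the edges of $\partial S$ cancel in
pairs. Gluing the pairs gives a map of a closed oriented surface $S'$ to $M$.

The surface $S'$ has at most $CL$ more components than $S$, and $\chi(S') \geq
\chi(S) - CL$. Since $S$ has at most $CL$ boundary components, we get
$\genus(S') \leq \genus(S) + CL$. The integrals of $\omega$ over $S$ and $S'$
differ by at most $CL$. Now apply (\ref{gabaieq}) to $S'$.
\end{proof}

\begin{Def}
A \textit{frame with constant $m > 0$} is a list of classes $\phi_1,\dots,\phi_k
\in H^1(M;\Z)$, with $k \geq 2$, such that $(\phi_1,\dots,\phi_k) : \pi_1 M \to
\Z^k$ is onto and
\[
x\Big(\sum a_i\phi_i\Big) \geq m \sum |a_i|
\qquad \text{for all } a \in \R^k.
\]
\end{Def}

The constant is at most $x(\phi_1)$. We will find frames in finite covers for
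which it is nearly this large. The following three facts hold for every closed,
orientable hyperbolic 3-manifold $Y$.
\begin{enumerate}
\item[(V1)] The group $\pi_1 Y$ has a quasiconvex subgroup isomorphic to
$\pi_1 B * \Z$, where $B$ is a closed orientable surface of genus at least two.
Indeed, Kahn and Markovic~\cite{km} provide a quasi-Fuchsian surface subgroup,
and a quasiconvex subgroup $H$ of infinite index in a non-elementary torsion free
hyperbolic group lies in a quasiconvex subgroup $H * \Z$~\cite{arz}.
\item[(V2)] Every quasiconvex subgroup of $\pi_1 Y$ is a retract of a finite
index subgroup (Agol~\cite{agol:vh}, Haglund and Wise~\cite{hw}).
\item[(V3)] Every non-zero class in $H^1(Y;\Z)$ pulls back, in some finite
cover, to a class in the closure of a fibered cone
(Agol~\cite[Theorem 5.1]{agol:vf}, \cite{agol:vh}).
\end{enumerate}
Boileau and Friedl~\cite{bf} give other applications of this circle of results
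to the Thurston norms of finite covers.

\begin{Lem}
\label{framelem}
Let $Y$ be a closed hyperbolic 3-manifold, $k \geq 2$ and $0 < \delta < 1$. Some
orientable finite cover $M$ of $Y$ has a frame $\phi_1,\dots,\phi_k$ with
constant $(1-\delta)x(\phi_1)$, such that the $\phi_i$ lie in a single fibered
cone and are cyclically permuted by an orientation preserving isometry of $M$.
\end{Lem}

\begin{proof}
We may assume that $Y$ is oriented. By (V1) and (V2), there is a finite cover
$Y'$ with maps
\[
B \vee S^1 \longrightarrow Y' \longrightarrow B \vee S^1
\]
whose composition is homotopic to the identity. Let $\beta \in H^1(Y';\Z)$ be
dual to the image of $[B]$. Let $\psi : \pi_1 Y' \to \Z$ be induced by the second
map followed by the collapse of $B$.

Let $Y'_n$ be the $n$-fold cyclic cover defined by $\psi$. The corresponding
cover of $B \vee S^1$ is a circle with $n$ copies of $B$ attached, and both maps
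lift. The copies of $B$ give classes $\beta_1,\dots,\beta_n$ in $Y'_n$. These are
cyclically permuted by the deck group, and their sum is the pullback of $\beta$.
We claim that
\begin{equation}
\label{l1eq}
x\Big(\sum a_l\beta_l\Big) = |\chi(B)|\sum|a_l|.
\end{equation}
The Gromov norm of $[B]$ is $2|\chi(B)|$, which gives the upper bound. For the
lower bound, map $Y'_n$ to the cover of $B \vee S^1$. Then collapse the circle
and send the $l$th copy of $B$ to $B$ by a homeomorphism that preserves
orientation if $a_l \geq 0$ and reverses it otherwise. Our class goes to
$(\sum|a_l|)[B]$, and maps do not increase the Gromov norm. This proves
(\ref{l1eq}).

By (V3), there is a finite cover $Y''$ of $Y'$ in which the pullback of $\beta$
lies in the closure of a fibered cone. Write $\psi(\pi_1 Y'') = d\Z$ with
$d \geq 1$. Let $M$ be the $k$-fold cyclic cover of $Y''$ on whose fundamental
group $\psi$ takes values in $kd\Z$, and let $\tau$ generate its deck group. The
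fibered cone of $Y''$ pulls back into a fibered cone $\mathcal{C}$ of $M$. The
cone $\mathcal{C}$ contains classes fixed by $\tau$, so $\tau$ preserves it.

The manifold $M$ covers $Y'_{kd}$. We keep the names $\beta_1,\dots,\beta_{kd}$
for the pullbacks to $M$. They satisfy (\ref{l1eq}) up to a constant factor, and
we can choose $\tau$ so that $\tau^*\beta_l = \beta_{l+d}$. There is a linear
function $e \leq x$ on $H^1(M;\R)$ such that $\overline{\mathcal{C}}$ is the set
where $e = x$. Since $\sum\beta_l$ lies in $\overline{\mathcal{C}}$,
\[
\sum e(\beta_l) = x\Big(\sum\beta_l\Big) = \sum x(\beta_l).
\]
Hence every $\beta_l$ lies in $\overline{\mathcal{C}}$.

Choose a rational class $\phi_1 \in \mathcal{C}$ with $x(\phi_1 - \beta_d) \leq
\frac{\delta}{2}x(\beta_d)$, and put $\phi_{i+1} = \tau^*\phi_i$. As $\tau^k$ is
the identity, $\tau$ permutes $\phi_1,\dots,\phi_k$ cyclically. All of these
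classes lie in $\mathcal{C}$. By (\ref{l1eq}) and the triangle inequality,
\[
x\Big(\sum a_i\phi_i\Big) \geq \Big(1 - \frac\delta2\Big)x(\beta_d)\sum|a_i|
\geq (1-\delta)x(\phi_1)\sum|a_i|.
\]

Multiply the $\phi_i$ by a common positive integer to make them integral. They
are independent, so the image of $\pi_1 M$ in $\Z^k$ contains $q\Z^k$ for some
$q \geq 1$. Replace $M$ by the cover corresponding to the preimage of $q\Z^k$,
and replace $\phi_i$ by its pullback divided by $q$. The isometry $\tau$ lifts,
the inequality between the first and last terms above persists, and the classes
still lie in one fibered cone. They now form a frame.
\end{proof}

\section{Harmonic Surfaces}
\label{harmsect}

In this section $\Sigma$ is a Heegaard surface in a closed, oriented hyperbolic
3-manifold $M$, with handlebodies $V$ and $W$. Orient $\Sigma$ as the boundary of
$V$.

Let $h : \Sigma \to M$ be a smooth map and $H$ a smooth homotopy from the
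inclusion to $h$. For almost every $y \in M$, let $\deg H(y)$ be the signed
number of preimages of $y$. The $L^1$ norm of $\deg H$ is at most the volume of
$H$. The \textit{degree function} of $h$ is the integer valued function
\[
u = 1_V + \deg H.
\]
It does not depend on $H$, because $\Sigma \times S^1$ has zero simplicial volume
and so every map $\Sigma \times S^1 \to M$ has degree zero. We choose the
orientation of the homotopy so that Stokes' theorem reads
\begin{equation}
\label{stokeseq}
\int_M u\,d\Omega = \int_\Sigma h^*\Omega
\end{equation}
for every smooth 2-form $\Omega$. It follows that $u$ has bounded variation, with
total variation at most $\area(h)$. Interchanging $V$ and $W$ replaces $u$ by
$1-u$.

Given a Riemannian metric $\sigma$ on $\Sigma$, the \textit{energy} of $h$ is
$E_\sigma(h) = \frac12\int_\Sigma |dh|^2$. The inclusion of $\Sigma$ is onto on
fundamental groups, so the following theorem applies to it. It collects results
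of Eells and Sampson~\cite{es}, Hartman~\cite{hartman}, Eells and
Lemaire~\cite{el} and Minsky~\cite[Theorem 3.2]{minsky}, in the form used
in~\cite[Section 5]{htt}.

\begin{Thm}
\label{harmthm}
For every metric $\sigma$ on $\Sigma$ there is a unique harmonic map $h_\sigma$
homotopic to the inclusion. It minimizes $E_\sigma$ in its homotopy class, it
varies smoothly when $\sigma$ varies in a smooth family, and its area is at most
$4\pi(\genus(\Sigma)-1)$.
\end{Thm}

Let $u_\sigma$ be the degree function of $h_\sigma$. It varies continuously in
$L^1(M)$ over any piecewise smooth family of metrics. We now pick out two
connected sets of metrics that will serve as the ends of a sweep-out.

\begin{Def}
A \textit{collapse} of $V$ is a smooth map $c : V \to M$, homotopic to the
inclusion, whose derivative has rank at most one everywhere. Let $q_c$ be the
pullback of the hyperbolic metric by $c|_\Sigma$. A metric $\sigma$ on $\Sigma$
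is \textit{$V$-thin} if it has area less than one and $\sigma - q_c$ is positive
definite for some collapse $c$ of $V$. We define \textit{$W$-thin} metrics in the
same way.
\end{Def}

\begin{Lem}
\label{thinlem}
There are $V$-thin metrics, and any two are joined by a piecewise smooth path of
$V$-thin metrics. The same holds for $W$. Moreover $\|u_\sigma\|_1 \leq 2$ if
$\sigma$ is $V$-thin, and $\|u_\sigma - 1\|_1 \leq 2$ if $\sigma$ is $W$-thin.
\end{Lem}

\begin{proof}
Write $V$ as a ball with 1-handles. Send the ball to a point. Send each handle
$D^2 \times [0,1]$ first to $[0,1]$ and then around a smooth loop that runs once
over that handle and is constant near its ends. This gives a smooth map
$r : V \to V$ of rank at most one that is homotopic to the identity. Thus
collapses exist. If $c$ and $c'$ are collapses, then the evident homotopies
\[
c \simeq c\circ r \simeq c'\circ r \simeq c'
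\]
form a piecewise smooth path $c_t$ of collapses.

Fix a metric $\sigma_0$. Each $q_{c_t}$ is degenerate, so the area of $q_{c_t} +
s\sigma_0$ tends to zero with $s$, uniformly in $t$. For small $s > 0$ this is a
path of $V$-thin metrics. If $\sigma$ is $V$-thin by way of $c$ and $s$ is small,
then $q_c + s\sigma_0 \leq \sigma$, and the segment between these two metrics
consists of $V$-thin metrics. This proves the first assertion.

Let $c$ be a collapse of $V$. Its image has measure zero. Applying Stokes'
theorem to a homotopy $V \times [0,1] \to M$ shows that the degree function of
$c|_\Sigma$ is $0$. Likewise a collapse of $W$ gives the degree function $1$. It
remains to find a homotopy of volume at most $2$ from $c|_\Sigma$ to $h_\sigma$
when $\sigma$ is thin by way of $c$.

Take any homotopy and straighten its tracks to geodesics. Consider the track of a
point $y \in \Sigma$, of length $\ell > 0$. A $\sigma$-orthonormal basis at $y$
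gives two Jacobi fields along the track. Let $J_1$ and $J_2$ be their normal
components. In a parallel frame each has the form
\[
J(t) = \frac{\sinh(\ell - t)}{\sinh\ell}J(0) + \frac{\sinh t}{\sinh\ell}J(\ell).
\]
Thus $|J(t)| \leq e^{-t}|J(0)| + e^{t-\ell}|J(\ell)|$, and so $\int_0^\ell|J|^2
\leq |J(0)|^2 + |J(\ell)|^2$. The contribution of this track to the volume is at
most
\[
\int_0^\ell |J_1||J_2| \leq \tfrac12\big(|d(c|_\Sigma)(y)|^2 +
|dh_\sigma(y)|^2\big).
\]
Tracks of length zero contribute nothing. The volume is therefore at most
$E_\sigma(c|_\Sigma) + E_\sigma(h_\sigma) \leq 2E_\sigma(c|_\Sigma)$. Finally
$c|_\Sigma$ is 1-Lipschitz for $\sigma$, so its energy is at most the area of
$\sigma$, which is less than one.
\end{proof}

\section{Colorings of the Torus}
\label{colorsect}

Let $T^k = \R^k/\Z^k$. A \textit{symmetry} of $T^k$ will mean a permutation of
the coordinates followed by a translation. Let $\mathcal{B}$ be the space of
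measurable functions $T^k \to [-1,1]$ with the $L^1$ metric.

\begin{Def}
A \textit{coloring} is a function $f \in \mathcal{B}$ with values $\pm1$. The
circles parallel to the $i$th axis are parametrized by $T^{k-1}$. Let $I_i(f)$ be
the measure of the set of those circles on which $f$ is not almost everywhere
constant, and let $I(f) = \sum I_i(f)$. Let $X(\lambda,\eta)$ be the set of
$F \in \mathcal{B}$ such that $\|F - f\|_1 \leq \eta$ for some coloring $f$ with
$I(f) \leq \lambda$.
\end{Def}

The numbers $I_i(f)$ are the influences of~\cite{bkkkl}. The next lemma says that
a path in $X(\lambda,\eta)$ from the constant $1$ to the constant $-1$ must cross
one of $k$ disjoint walls. For $k \geq 3$ it is an elementary relative of the
theorem of Friedgut, Kalai and Naor~\cite{fkn}. For $k=2$ it is a version of the
familiar row and column argument for the width of a square grid.

\begin{Lem}
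\label{walllem}
If $\lambda < 1$ and $\eta$ is small enough, then no function in
$X(\lambda,\eta)$ has mean zero.

If $0 < \lambda < \lambda_k$, then there are a number $\eta > 0$, a continuous
function $\Psi : \mathcal{B} \to \R$ and pairwise disjoint closed sets
$Z_1,\dots,Z_k \subset \Psi^{-1}(0)$ such that:
\begin{enumerate}
\item[(a)] $\Psi(1) > 0$, $\Psi(-F) = -\Psi(F)$ and $-Z_i = Z_i$;
\item[(b)] every symmetry preserves $\Psi$ and permutes the $Z_i$ as it permutes
the coordinates;
\item[(c)] every zero of $\Psi$ in $X(\lambda,\eta)$ lies in some $Z_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $f$ be a coloring with $I(f) \leq \lambda$ and mean $\mu$. The variance of
$f$ on a circle is at most one. Averaging over the circles parallel to the $i$th
axis gives, in terms of Fourier coefficients,
\begin{equation}
\label{fouriereq}
I_i(f) \geq \sum_{\xi_i \neq 0}|\hat f(\xi)|^2.
\end{equation}
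Summing over $i$ gives $\lambda \geq 1 - \mu^2$, which implies the first
assertion.

Suppose that $k \geq 3$ and $\lambda < \sqrt5 - 1$. Let $\Psi(F)$ be the mean of
$F$. Let $F_i$ be the function of the $i$th coordinate obtained by averaging $F$
over all the other coordinates, and let $b_i(F)$ be the standard deviation of
$F_i$. Then $b_i(F)^2$ is the sum of $|\hat F(\xi)|^2$ over those $\xi$ whose
only non-zero entry is $\xi_i$. When we sum (\ref{fouriereq}) over $i$, every
$\xi$ with two or more non-zero entries is counted at least twice. Hence
\[
\lambda \geq 2(1-\mu^2) - \sum b_i(f)^2.
\]
The essential range of $f_i$ lies in an interval of length $2I_i(f)$, so $b_i(f)
\leq I_i(f)$ and $\sum b_i(f) \leq \lambda$. Let $b \geq b'$ be the two largest
of the numbers $b_i(f)$. Then $\sum b_i(f)^2 \leq b\lambda$ and $b' \leq \lambda
- b$, so
\[
b - b' \geq 2b - \lambda \geq \frac{4 - 2\lambda - \lambda^2 - 4\mu^2}{\lambda}.
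\]
The number $\kappa = (4 - 2\lambda - \lambda^2)/(2\lambda)$ is positive. Define
\[
Z_i = \{F : \Psi(F) = 0 \text{ and } b_i(F) \geq b_j(F) + \kappa
\text{ for all } j \neq i\}.
\]
For $F, F' \in \mathcal{B}$ we have $|b_i(F) - b_i(F')|^2 \leq \|F - F'\|_2^2
\leq 2\|F-F'\|_1$. Thus the $Z_i$ are closed, and they are clearly disjoint. If
$\Psi(F) = 0$ and $\|F - f\|_1 \leq \eta$, then $|\mu| \leq \eta$ and $|b_i(F) -
b_i(f)| \leq \sqrt{2\eta}$. So (c) holds when $\eta$ is small. Properties (a) and
(b) are immediate.

Now suppose that $k = 2$ and $\lambda < 2$. Put $\kappa = (2-\lambda)/4$ and
$\eta = \kappa^2/2$. An \textit{$i$-strip} is a set $\{z : z_i \in A\}$, where
$A$ is any measurable subset of the circle of measure $\kappa$. Let $d_i^\pm(F)$
be the infimum over all $i$-strips of the integral of $|F \mp 1|$ on the strip.
These four functions are 1-Lipschitz. Define
\[
d^\pm = \min(d_1^\pm, d_2^\pm), \qquad \Psi = d^- - d^+,
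\]
and let $Z_i$ be the set where $\Psi = 0$, $d_i^+ \leq \eta$ and $d_i^- \leq
\eta$. Again (a) and (b) are immediate.

A 1-strip and a 2-strip meet in a set of measure $\kappa^2$, and $|F-1| + |F+1| =
2$. Therefore
\begin{equation}
\label{crosseq}
d_i^+(F) + d_j^-(F) \geq 2\kappa^2 > 2\eta \qquad \text{if } i \neq j.
\end{equation}
In particular $Z_1$ and $Z_2$ are disjoint. If $I(f) \leq \lambda$, then the
horizontal and vertical circles on which $f$ is constant have total measure at
least $4\kappa$. For some direction and some color they have measure at least
$\kappa$, so one of the four numbers $d_i^\pm(f)$ vanishes. Hence a zero $F$ of
$\Psi$ in $X(\lambda,\eta)$ has $d^+(F) = d^-(F) \leq \eta$. By (\ref{crosseq})
the two minima are attained at the same index $i$, and $F \in Z_i$.
\end{proof}

Fix data as in the second part of the lemma. Let $\gamma$ be a path in
$X(\lambda,\eta)$ that starts where $\Psi > 0$ and ends where $\Psi < 0$. The sets
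$\gamma^{-1}(Z_i)$ are compact and disjoint. By (c), we can divide $\gamma$, at
points where $\Psi \neq 0$, into finitely many subpaths that each meet at most
one $Z_i$. To a subpath from $F$ to $F'$ that meets $Z_i$, assign
\[
\tfrac12\big(\sgn\Psi(F) - \sgn\Psi(F')\big)
\]
times the $i$th basis vector of $\Z^k$. The sum of these vectors is the
\textit{crossing vector} $n(\gamma)$. Its coordinates add up to one.

Refining the subdivision does not change $n(\gamma)$. A subdivision that works
for $\gamma$ also works, with the same result, for every sufficiently close path
in $X(\lambda,\eta)$. Thus $n(\gamma)$ is unchanged by any homotopy in
$X(\lambda,\eta)$ during which $\Psi$ stays non-zero at the endpoints.

\section{Bounding Stable Genus}
\label{bndsect}

Let $M$ be a closed, oriented hyperbolic 3-manifold with a frame
$\phi_1,\dots,\phi_k$ of constant $m$. Let $\theta_i$ be the harmonic 1-form
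representing $\phi_i$. We use the same name for a form on $M$ and its pullback to
a cover.

Let $\widehat M$ be the $\Z^k$-cover defined by the frame. Integrating the
$\theta_i$ gives a proper, $\Z^k$-equivariant map $p : \widehat M \to \R^k$. Put
$M_N = \widehat M/N\Z^k$. This is a cover of $M$ of degree $N^k$, and $p/N$
descends to a map $p_N : M_N \to T^k$. For each $z \in T^k$, the set
\[
D_z = p_N^{-1}\big(z + [0,1/N)^k\big)
\]
is a measurable fundamental domain for the deck group of $M_N \to M$.

Given an integer valued function $u$ on $M_N$, define $\bar u \in \mathcal{B}$ by
\[
\bar u(z) = \frac{1}{\vol M}\int_{D_z}(-1)^u.
\]
By Fubini's theorem,
\begin{equation}
\label{blureq}
\|\bar u - \bar u'\|_1 \leq \frac{2\|u - u'\|_1}{\vol M_N}.
\end{equation}

The next lemma is the main step. Its proof uses the area bound of
Theorem~\ref{harmthm} only for compactness and for error terms. The constant in
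the conclusion comes from the Thurston norm. We use the Poincar\'e inequality,
the compactness theorem and the slicing formula for functions of bounded
variation; see~\cite[Chapter 3]{afp}.

\begin{Lem}
\label{limitlem}
Let $\lambda, \eta > 0$. If $N$ is large enough, then $\bar u_\sigma \in
X(\lambda,\eta)$ for every Heegaard surface $\Sigma \subset M_N$ of genus at most
$\lambda m N^{k-1}$, either labeling of its handlebodies, and every metric
$\sigma$ on $\Sigma$.
\end{Lem}

\begin{proof}
Take any sequence of such pairs $(\Sigma,\sigma)$ with $N \to \infty$, and write
$h = h_\sigma$ and $u = u_\sigma$. It is enough to find a subsequence along which
$\bar u$ converges to a coloring $f$ with $I(f) \leq \lambda$. All constants below
are independent of $N$. By Theorem~\ref{harmthm}, the area of $h$ and the total
variation of $u$ are at most $CN^{k-1}$.

First we construct the limit. Choose a compact, connected, smooth domain $K
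\subset \widehat M$ containing $p^{-1}([0,2]^k)$. For $j \in (\Z/N)^k$, let $K_j$
be the image in $M_N$ of the translate of $K$ by $j$. When $N$ is large these are
embedded copies of $K$, and they cover $M_N$ with bounded multiplicity. Let $v_j$
be an integer median of $u$ on $K_j$. The Poincar\'e inequality on $K$ gives
\begin{equation}
\label{poincareeq}
\sum_j \int_{K_j}|u - v_j| \leq CN^{k-1}.
\end{equation}

Let $v^N : T^k \to \Z$ be equal to $v_j$ on the cube $j/N + [0,1/N)^k$. For $z$ in
this cube we have $D_z \subset K_j$. So (\ref{poincareeq}) implies
\begin{equation}
\label{closeeq}
\int_{M_N}|u - v^N\circ p_N| \leq CN^{k-1}, \qquad
\|\bar u - (-1)^{v^N}\|_1 \leq C/N.
\end{equation}
If $j$ and $j'$ differ by a basis vector, then $K_j \cap K_{j'}$ contains a
fundamental domain. By (\ref{poincareeq}), the sum of $|v_j - v_{j'}|$ over all
such pairs is at most $CN^{k-1}$. In other words, the total variation of $v^N$ is
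bounded.

Subtracting an even integer from $u$ and $v^N$ changes neither $\bar u$ nor
equation (\ref{stokeseq}), so we may assume that the mean of $v^N$ is bounded.
After passing to a subsequence, $v^N$ then converges in $L^1$ to an integer valued
function $v$. By (\ref{closeeq}), $\bar u$ converges to the coloring $f = (-1)^v$.

Next we bound the variation of $v$. Let $\rho = (\rho_1,\dots,\rho_k)$ be a smooth
vector field on $T^k$ with $|\rho_i| \leq 1$ for all $i$. We claim that
\begin{equation}
\label{vareq}
\int_{T^k} v\,\dv\rho \leq 2\lambda.
\end{equation}

For each $s \in \{\pm1\}^k$, the linear function $\sum a_i\phi_i \mapsto m\sum
s_ia_i$ is bounded by $x$ on the span of the frame. By the Hahn--Banach theorem
and Poincar\'e duality, there is a closed 2-form $\omega_s$ on $M$ that satisfies
the hypothesis of Lemma~\ref{fluxlem} and has
\[
\int_M \theta_i\wedge\omega_s = m s_i \qquad \text{for all } i.
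\]
Define functions on $T^k$ by $w_s = \prod_i \frac12(1 + s_i\rho_i)$. Then $w_s \geq
0$, $\sum_s w_s = 1$ and $\sum_s s_iw_s = \rho_i$. On $M_N$ put
\[
\Omega = \sum_s (w_s\circ p_N)\,\omega_s, \qquad\text{so that}\qquad
d\Omega = \frac1N\sum_{s,i}(\partial_iw_s\circ p_N)\,\theta_i\wedge\omega_s.
\]
In the expression $N^{1-k}\int u\,d\Omega$, replace $u$ by $v^N \circ p_N$. Then,
on each fundamental domain $D_{j/N}$, replace $\partial_iw_s\circ p_N$ by the
constant $\partial_iw_s(j/N)$. By (\ref{closeeq}) and the bound on $\|v^N\|_1$,
each replacement causes an error of at most $C/N$. What is left is
$mN^{-k}\sum_j v_j\dv\rho(j/N)$. Hence (\ref{stokeseq}) gives
\begin{equation}
\label{fluxlimiteq}
N^{1-k}\int_\Sigma h^*\Omega \longrightarrow m\int_{T^k}v\,\dv\rho.
\end{equation}

To estimate the left side, we cut $\Sigma$ into pieces on which $\Omega$ is nearly
closed. Fix an integer $r \geq 2$. The constants below may depend on $\rho$ but not
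on $r$. Let $\ell_i(t)$ be the length of the restriction of $h$ to the set where
the $i$th coordinate of $p_N\circ h$ equals $t$. Since $|dp_N| \leq C/N$, the
coarea inequality gives
\[
\int_0^1 \ell_i(t)\,dt \leq \frac{C}{N}\area(h) \leq CN^{k-2}.
\]
(This does not require $h$ to be an immersion. Where $dh$ has rank one, a regular
level curve is tangent to its kernel and contributes no length.) So for each $i$
there is a positive measure set of $t_i$ with
\[
\sum_{l=0}^{r-1}\ell_i(t_i + l/r) \leq CrN^{k-2}.
\]
By Sard's theorem we can choose the $t_i$ so that the corresponding level sets are
smooth curves in $\Sigma$ that cross transversely and have no triple points.

Cut $\Sigma$ along these curves. The pieces have disjoint interiors, so their
genera add up to at most $\genus(\Sigma)$. Each piece $S$ is sent by $p_N\circ h$
into a cube of side $1/r$. Along $h(S)$, the form $\Omega$ therefore differs by at
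most $C/r$ from a fixed convex combination of the $\omega_s$. Projecting to $M$ and
applying Lemma~\ref{fluxlem} to each $\omega_s$, we find that
\[
\int_S h^*\Omega \leq 2\genus(S) + C\length(h|_{\partial S}) +
\frac Cr\area(h|_S).
\]
Adding over the pieces gives
\[
N^{1-k}\int_\Sigma h^*\Omega \leq 2\lambda m + \frac{Cr}{N} + \frac Cr.
\]
Let $N \to \infty$ and then $r \to \infty$. With (\ref{fluxlimiteq}), this proves
(\ref{vareq}).

The supremum over $\rho$ of the left side of (\ref{vareq}) is the sum of the
variations of $v$ in the $k$ coordinate directions. The variation in the $i$th
direction is the integral, over the circles parallel to the $i$th axis, of the
essential variation of $v$ on the circle. On a circle where $f$ is not almost
everywhere constant, $v$ is a non-constant integer valued function and has
variation at least two. Thus $2I(f) \leq 2\lambda$.
\end{proof}

\begin{Thm}
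\label{abelianthm}
Let $M$ have a frame $\phi_1,\dots,\phi_k$ with constant $m$, and let $\lambda >
0$. The following hold for all sufficiently large $N$.
\begin{enumerate}
\item If $\lambda < 1$, the Heegaard genus of $M_N$ is greater than $\lambda
mN^{k-1}$.
\item If $\lambda < \lambda_k$, each Heegaard surface $\Sigma \subset M_N$ of genus
at most $\lambda mN^{k-1}$ has an isotopy invariant $n(\Sigma) \in \Z^k$ whose
coordinates add up to one. If $\tau$ is a lift to $M_N$ of an orientation
preserving isometry of $M$ that permutes the $\phi_i$, then $n(\tau\Sigma)$ is
obtained from $n(\Sigma)$ by the corresponding permutation of coordinates.
\end{enumerate}
\end{Thm}

\begin{proof}
Take $\eta$ from the relevant part of Lemma~\ref{walllem}, and let $N$ be large
enough for Lemma~\ref{limitlem}. Let $\Sigma$ be a Heegaard surface of genus at
most $\lambda mN^{k-1}$, with handlebodies $V$ and $W$. Choose a piecewise smooth
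path of metrics $\sigma_t$ from a $V$-thin metric to a $W$-thin metric. Then
$\gamma(t) = \bar u_{\sigma_t}$ is a continuous path in $X(\lambda,\eta)$.

By Lemma~\ref{thinlem} and (\ref{blureq}), $\bar u_\sigma$ is within $4/\vol M_N$
of the constant $1$ for every $V$-thin metric, and within the same distance of $-1$
for every $W$-thin metric. So for large $N$ some $\gamma(t)$ has mean zero. When
$\lambda < 1$ this contradicts Lemma~\ref{walllem}, which proves (1).

For (2), take $N$ so large that $\Psi$ is positive within $4/\vol M_N$ of the
constant $1$. Then $\Psi(\bar u_\sigma)$ is positive for all $V$-thin metrics and
negative for all $W$-thin metrics. Define $n(\Sigma) = n(\gamma)$. The metrics on
$\Sigma$ form a convex set, and each of the two sets of thin metrics is path
connected. Any two choices of $\sigma_t$ are therefore homotopic through paths with
thin endpoints. Since $\bar u_\sigma \in X(\lambda,\eta)$ for \textit{every} metric
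$\sigma$, the vector $n(\Sigma)$ does not depend on the choice.

Interchanging $V$ and $W$ replaces $u_\sigma$ by $1 - u_\sigma$, so it replaces
$\gamma$ by $-\gamma$ run backwards. By Lemma~\ref{walllem}(a), the crossing vector
is unchanged. A diffeomorphism isotopic to the identity that takes $\Sigma$ to
$\Sigma'$ identifies the metrics, collapses and harmonic maps of $\Sigma$ with
those of $\Sigma'$, and corresponding maps have the same degree function. So
$n(\Sigma)$ depends only on the isotopy class of the unoriented surface.

Finally, an isometry that permutes the $\phi_i$ also permutes their harmonic
representatives. Thus $p_N\circ\tau = A\circ p_N$ for a symmetry $A$ of $T^k$, and
$\tau(D_z) = D_{Az}$. Composition with $\tau$ preserves harmonic maps and
collapses. The path for $\tau\Sigma$ can therefore be taken to be
$\gamma(t)\circ A^{-1}$, and the last assertion follows from
Lemma~\ref{walllem}(b).
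\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We may assume that $\epsilon < 1$. Put $\lambda = \lambda_k - \epsilon/2$ and
choose $0 < \delta < 1/2$ so small that
\[
\frac{\lambda_k - \epsilon}{1 - 2\delta} \leq \lambda, \qquad
\frac{2}{(1-\delta)(1-2\delta)} \leq 2 + \epsilon.
\]
Take $M$ and its frame from Lemma~\ref{framelem}, so that $m =
(1-\delta)x(\phi_1)$. The isometry given by that lemma preserves the subgroup
defining $M_N$, so it lifts to an isometry $\tau$ of $M_N$. Let $g$ be the
Heegaard genus of $M_N$.

The pullback of $\phi_1$ to $M_N$ is $N$ times a primitive fibered class, of norm
$N^{k-1}x(\phi_1)$. The standard Heegaard surface of this class and
Theorem~\ref{abelianthm}(1) show that for large $N$,
\[
(1-\delta)mN^{k-1} \leq g \leq N^{k-1}x(\phi_1) + 3 \leq
\frac{mN^{k-1}}{1-2\delta}.
\]
In particular $g$ tends to infinity with $N$.

A Heegaard surface $\Sigma$ of genus at most $(\lambda_k-\epsilon)g$ has genus at
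most $\lambda mN^{k-1}$. By Theorem~\ref{abelianthm}(2), the vectors $n(\Sigma),
n(\tau\Sigma), \dots, n(\tau^{k-1}\Sigma)$ are the $k$ cyclic shifts of an integer
vector with coordinate sum one. If an integer vector is fixed by a shift of order
$d$, then its coordinate sum is divisible by $d$. So these $k$ vectors are
distinct, and the $k$ surfaces are pairwise non-isotopic.

Suppose that $k = 2$. Since $\phi_1$ and $\phi_2$ lie in one fibered cone, the
pullback of $\phi_1 + \phi_2$ to $M_N$ is $N$ times a primitive fibered class. This
class is fixed by $\tau$, so its standard Heegaard surface is isotopic to its image
under $\tau$. The genus of this surface is at most
\[
2Nx(\phi_1) + 3 \leq \frac{2mN}{1-2\delta} \leq (2+\epsilon)g. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincoro}]
Since $\pi_1 Y$ is residually finite, we may first replace $Y$ by a finite cover
whose injectivity radius is as large as we like. Passing to a further cover does
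not decrease it. Apply Theorem~\ref{mainthm} and let $\Sigma$ be a Heegaard surface
of minimal genus $g$ in the resulting cover.

Let $0 \leq a < b < k$, and let $\Sigma'$ be the stabilization of $\Sigma$ whose
genus is the stable genus of $\tau^a\Sigma$ and $\tau^b\Sigma$. Then $\tau^a\Sigma'$
and $\tau^b\Sigma'$ are isotopic, so this genus is greater than $(\lambda_k -
\epsilon)g$. For $k = 2$ this is (2). Since $\lambda_k > 6/5$ for every $k$, a small
$\epsilon$ gives (1).
\end{proof}

\end{document}
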